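# Complete localization and its destruction by magnetic flux in a Vicsek fractal network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectral type of the tight-binding Hamiltonian on the infinite diamond-Vicsek network, for which Pal and Chakrabarti proposed a countable family of staggered localized states. In zero field we construct a complete orthonormal basis of compactly supported states, with all energies and their exact weights. For any flux we give a necessary and sufficient condition for an energy to be an eigenvalue. With flux $\Phi$ per plaquette and diagonal hopping $\lambda$, the spectrum is purely singular continuous whenever $|\sin(\pi\Phi/\Phi_0)|>|\lambda^2-1|$, and for almost all other parameters. Thus any non-integer flux removes every localized state of the standard Vicsek graph, and any small diagonal hopping removes every Aharonov-Bohm cage. With nearest-neighbour hopping alone, a positive fraction of the states is singular continuous for all but countably many fluxes. These results hold for almost every way of growing the infinite network. Absolutely continuous spectrum is absent for all of them.

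## I. Introduction

Destructive interference can trap an electron without any disorder. It does so in the Aharonov-Bohm cages of certain periodic lattices [1], and on fractals, where localized states occur on every length scale [2]. For a fractal one wants to know whether such states exhaust the spectrum in the thermodynamic limit, and whether they survive a magnetic field.

In zero field there is a developed theory for Laplacians. Barlow and Kigami [3] obtained localized eigenfunctions from symmetry. Teplyaev [4] proved their completeness on Sierpinski lattices without boundary, and Sabot [5] did so on almost all unbounded nested fractals. Sabot also related completeness to the degree growth of the renormalization map [6,7]. Much less is known in a field. Chen and Guo [8] left completeness open for the magnetic Sierpinski gasket, and numerical work on related gaskets suggests that flux can remove localized states [9].

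Pal and Chakrabarti [10] studied a Vicsek network of diamond-shaped loops by real space renormalization group (RSRG) methods. They extracted a countable family of zero-field energies, which they attributed to states localized on ever larger scales. They also reported an apparent continuum near the band centre, and caging at half a flux quantum. Pal [11] later diagonalized the first three generations in a field and found a flux-independent level at $E=0$. These works do not decide whether the localized states are complete, which energies are eigenvalues in a field, or what the rest of the spectrum is.

We address these questions for the Hamiltonian of Ref. [10], with arbitrary on-site potentials, diagonal hopping and flux. The main finding is that complete localization is exceptional. It occurs when a single diamond has a degenerate level, as it does in both situations examined in Ref. [10]. For almost all parameters there is no normalizable eigenstate and no conducting band. In zero field, where completeness is to be expected from Ref. [5], we give the whole basis explicitly and correct the prescription of Ref. [10].

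Section II sets up the model and states the main theorem. Sections III and IV treat zero and non-zero field. Section V excludes conducting bands, and Section VI concludes.

## II. The system and its renormalization

### A. The Hamiltonian

A *cell* is a diamond with corners $j\in\mathbb Z_4$, numbered anticlockwise from the east. The graph $\Gamma_0$ is one cell. The graph $\Gamma_{n+1}$ consists of five translates of $\Gamma_n$: a central block $c$ and outer blocks $j=0,1,2,3$. Corner $j+2$ of block $j$ is identified with corner $j$ of the central block, and corner $j$ of block $j$ becomes corner $j$ of $\Gamma_{n+1}$. Thus $\Gamma_n$ has $3\cdot5^n+1$ sites.

An infinite network $\bigcup_n\Gamma_n$ is specified by letters $\omega_n\in\{c,0,1,2,3\}$, where $\Gamma_{n-1}$ is block $\omega_n$ of $\Gamma_n$. Independent uniform letters describe the surroundings of a randomly chosen cell. "Almost every network" refers to this distribution.

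Call $n$ a *hanging generation* if $(\omega_n,\omega_{n+1},\omega_{n+2})=(1,0,1)$. Then $\Gamma_n$ touches the rest of the network only at its corner 2, and $\Gamma_{n-1}$ is its block 1. A network is *typical* if it has infinitely many hanging generations. Almost every network is typical.

In units of the nearest-neighbour hopping,

$$
H=\sum_i\epsilon_i|i\rangle\langle i|+\sum_{\rm cells}h,\qquad (hf)_j=e^{i\theta}f_{j+1}+e^{-i\theta}f_{j-1}+\lambda f_{j+2},\tag{1}
$$

where $\theta=\pi\Phi/2\Phi_0$. The potential is $\epsilon_A$ on sites belonging to one cell and $\epsilon_B$ on sites shared by two. We write

$$
\eta=2\cos(\pi\Phi/\Phi_0),\qquad \Delta=(\lambda^2-1)^2-\sin^2(\pi\Phi/\Phi_0).
$$

The eigenvectors of $h$ are $(i^{jk})_j$, with eigenvalues $c_k=2\cos(\theta+k\pi/2)+(-1)^k\lambda$. One finds

$$
(c_0-c_1)(c_0-c_3)(c_2-c_1)(c_2-c_3)=16\Delta .
$$

Hence the cell has a degenerate level exactly when $\Phi/\Phi_0\in\mathbb Z$ or $\Delta=0$.

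### B. The RSRG scheme

Deleting the bonds of the central cell of $\Gamma_n$ leaves four congruent *arms* $\mathcal A_n$. Each runs from a *root* on the central cell to a *tip* at a corner of $\Gamma_n$. Two arms joined at their tips form a *bridge* $\mathcal B_n$. The arm $\mathcal A_0$ is one site of potential $\epsilon_A$, and $\mathcal B_0$ is one site of potential $\epsilon_B$. For $n\ge1$, roots carry $\epsilon_B$ and free tips carry $\epsilon_A$.

In an outer block, the two arms transverse to the direction of attachment end in free tips. We call them the *wings* of the block's central cell. A wing meets the rest of the network only at its root. On a typical network every cell is the centre of exactly one outer block, and the generation of that block is the *level* of the cell.

Add a potential $\sigma$ at the root of an arm, or $\sigma,\sigma'$ at the two roots of a bridge. Define $\mathbf v_n=(P_n,Q_n)^T$ and a symmetric matrix $N_n$ by

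$$
\det(E-H)_{\mathcal A_n}=(1,-\sigma)\,\mathbf v_n,\qquad \det(E-H)_{\mathcal B_n}=(1,-\sigma)\,N_n\,(1,-\sigma')^T .
$$

Here $P_n$ is the characteristic polynomial of the arm, and $Q_n$ is that of the arm without its root.

Suppose that the corners of a cell carry disjoint pieces with determinants $p_j-\sigma q_j$. Decimating the pieces gives the total determinant $q_0q_1q_2q_3\det(\operatorname{diag}x-h)$, where $x_j=p_j/q_j$ and

$$
\begin{aligned}
\det(\operatorname{diag}x-h)={}&x_0x_1x_2x_3-(x_0+x_2)(x_1+x_3)-\lambda^2(x_0x_2+x_1x_3)\\
&-\lambda\eta\sum_jx_j+(\lambda^2-2)^2-\eta^2 .
\end{aligned}\tag{2}
$$

If corners 1 and 3 carry identical wings $(P,Q)$, the total determinant is $(p_0,q_0)K(p_2,q_2)^T$, with

$$
K=\begin{pmatrix}P^2-\lambda^2Q^2&-Q(2P+\lambda\eta Q)\\-Q(2P+\lambda\eta Q)&(\lambda^2-2)^2Q^2-(\lambda P+\eta Q)^2\end{pmatrix}.
$$

The arm $\mathcal A_{n+1}$ consists of a bridge $\mathcal B_n$, a cell with wings $\mathcal A_n$, and an arm $\mathcal A_n$. The bridge $\mathcal B_{n+1}$ consists of three bridges $\mathcal B_n$ separated by two such cells. With $K_n=K(P_n,Q_n)$, we therefore have

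$$
\mathbf v_{n+1}=N_nK_n\mathbf v_n,\qquad N_{n+1}=N_nK_nN_nK_nN_n,\tag{3}
$$

$$
\mathbf v_0=\begin{pmatrix}E-\epsilon_A\\1\end{pmatrix},\qquad N_0=\begin{pmatrix}E-\epsilon_B&1\\1&0\end{pmatrix}.
$$

Direct expansion gives

$$
\det K=-F^2,\qquad F=\lambda P^2+\eta PQ+\lambda(2-\lambda^2)Q^2 .\tag{4}
$$

The effective hopping from corner 0 to corner 2 is $F/(P^2-\lambda^2Q^2)$. The quadratic form $F$ has discriminant $4\Delta$.

### C. The main result

A *compact state* is an eigenstate with finite support. Let $\mathcal H_c$ be the closed span of all compact states.

**Theorem 1.** *Let $\epsilon_A,\epsilon_B$ be arbitrary. For all $\lambda$ and $\Phi$, no network has absolutely continuous spectrum. On a typical network the following hold.*

*(a) Every eigenvector lies in $\mathcal H_c$. An energy is an eigenvalue if and only if it is a common root of $P_n$ and $Q_n$ for some $n$.*

*(b) If $\Phi/\Phi_0\in\mathbb Z$ or $\Delta=0$, the compact states are complete.*

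*(c) If $\Delta<0$, the spectrum is purely singular continuous. The same is true for all but countably many $\lambda$ at any fixed non-integer flux, and for all but countably many $\Phi$ at any fixed $0<\lambda^2<2$.*

*(d) Fix any $\lambda$, including $\lambda=0$. For all but countably many $\Phi$, almost every network has singular continuous spectrum. The fraction of states missed by the compact ones is bounded below by an absolute positive constant.*

## III. Spectral properties in zero field

### A. Construction of a complete basis

For $\Phi=0$, define $\tilde{\mathbf v}_n=(\tilde P_n,\tilde Q_n)^T$ and $\tilde N_n$ by Eq. (3), with the same initial values but with $K$ replaced by

$$
\tilde K=\begin{pmatrix}P-\lambda Q&-2Q\\-2Q&-\lambda^2(P-\lambda Q)-4\lambda Q\end{pmatrix}.
$$

**Theorem 2.** *The polynomial $D_n=\tilde P_n+\lambda\tilde Q_n$ has degree $\nu_n=(2\cdot4^n+1)/3$. A typical network has an orthonormal eigenbasis with $\nu_n$ vectors for each cell of level $n$. They are supported on the wings of that cell, and their energies are the roots $E_{n,j}$ of $D_n$. The density of states is*

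$$
\rho(E)=\frac4{15}\sum_{n\ge0}5^{-n}\sum_{j=1}^{\nu_n}\delta(E-E_{n,j}).\tag{5}
$$

*Proof.* We use reflections, as in Refs. [3,5]. At zero flux, exchanging the two wings of any one cell commutes with $H$. Call a function on a wing *even* if it is invariant under the exchanges of all cells inside that wing.

For a cell $C$, let $\mathcal O_C$ consist of the functions that equal an even $\phi$ on one wing of $C$, equal $-\phi$ on the other, and vanish elsewhere. The two wings cancel at the remaining corners of $C$. Thus $\mathcal O_C$ is invariant, and $H$ acts on $\phi$ as the arm Hamiltonian with the extra potential $-\lambda$ at the root.

A wing consists of the sites on its axis and the wings of the cells along that axis. Split the even functions on each such pair of wings into symmetric and antisymmetric parts. Induction on the level then shows that the functions on a wing are the orthogonal sum of the even functions and the spaces $\mathcal O_C$ with $C$ inside the wing.

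At a hanging generation, arm 1 of $\Gamma_n$ is a wing containing $\Gamma_{n-1}$. So every finite set lies in a wing, and all the $\mathcal O_C$ are mutually orthogonal. A normalizable vector orthogonal to all of them is invariant under every exchange. Each site has an infinite orbit under the exchanges, so this vector is zero.

On even functions, the two wings of a cell act as a single arm. Its root has the extra potential $\lambda$ and is joined to corners 0 and 2 by the hopping $\sqrt2$. With $w=P/Q$, Eq. (2) is replaced by

$$
(x_0x_2-\lambda^2)(w-\lambda)-2(x_0+x_2)-4\lambda ,
$$

which gives $\tilde K$. Hence $D_n$ is the characteristic polynomial of $H$ on $\mathcal O_C$. Counting sites gives $\nu_0=1$ and $\nu_{n+1}=4\nu_n-1$.

Finally, $\Gamma_m$ contains $4\cdot5^{m-n-1}$ cells of level $n<m$. Their states account for all but $4\nu_m$ of its $3\cdot5^m+1$ states. Letting $m\to\infty$ gives Eq. (5). ∎

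### B. The staggered energies

For $\epsilon_A=\epsilon_B=\lambda=0$ the first polynomials are

$$
D_0=E,\qquad D_1=E(E^2-4),
$$
$$
D_2=E(E^2-2)(E^8-18E^6+104E^4-208E^2+80).
$$

In the renormalized parameters of Ref. [10], a state antisymmetric on two wings satisfies $E=\epsilon_A(n)-\lambda(n)$. That paper uses $E=\epsilon_B(n)-2\lambda(n)$ instead. The corresponding amplitude patterns repeat $\pm1$ along entire axes and are not normalizable. In fact the first non-zero energies given there, $\pm\sqrt6$, are not eigenvalues of a typical network.

To see this, suppose that $\tilde{\mathbf v}_n\propto(1,u)^T$ with $u>0$, and that $\tilde N_n\propto\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$, with non-zero factors. Then

$$
\tilde N_n\tilde K_n\propto\begin{pmatrix}1&0\\\kappa&1\end{pmatrix},\qquad \kappa=a-\frac1{2u}.
$$

The form is therefore preserved, with $u\to u+\kappa$ and $a\to a+2\kappa$. At $E=\sqrt6$ and $n=1$ it holds with $u=2/\sqrt6$, $a=\sqrt6/2$ and $\kappa=\sqrt6/4$. Both $u$ and $a$ increase, so $\kappa$ stays positive and $D_n(\sqrt6)\ne0$ for all $n$. The network is bipartite, so the same holds at $-\sqrt6$.

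## IV. Spectral properties in a magnetic field

### A. All localized states are compact

We prove Theorem 1(a). Exclusion of eigenvalues by repeated reflection symmetry goes back to Jitomirskaya and Simon [12]. Here the relevant symmetry is antiunitary.

Since $\mathcal H_c$ is invariant, it suffices to show that an eigenvector $\psi\perp\mathcal H_c$ vanishes. Let $E$ be its energy, $n$ a hanging generation, and $v$ corner 2 of $\Gamma_n$. Let $H_n$ be the restriction of $H$ to $\Gamma_n$. Let $V$ be the space of functions on $\Gamma_n$ that satisfy the eigenvalue equation at every site except $v$.

Put $J(\phi)=((H_n-E)\phi)(v)$. Hermiticity gives

$$
\overline{\phi'(v)}\,J(\phi)=\overline{J(\phi')}\,\phi(v)\qquad(\phi,\phi'\in V).
$$

So the map $\phi\mapsto(\phi(v),J(\phi))$ is not onto $\mathbb C^2$. Its kernel $V_0$ consists of compact states. The restriction of $\psi$ therefore lies in $V\ominus V_0$, which has dimension at most one.

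Reflection in the horizontal axis of $\Gamma_n$ reverses the flux, and complex conjugation restores it. Their product preserves $V$ and $V_0$, so it multiplies the restriction of $\psi$ by a phase. Hence $|\psi|$ is mirror symmetric on $\Gamma_n$.

A fixed site $x$ lies in block 1 for all large hanging generations, and its mirror image lies in block 3. These images escape to infinity. Normalizability forces $\psi(x)=0$.

It remains to identify the energies. For a large hanging generation, a given compact state lies in arm 1 and vanishes at its root. Hence $P_n(E)=Q_n(E)=0$.

Conversely, suppose that both polynomials vanish. Then the arm has an eigenvector vanishing at the root. For a multiple eigenvalue this follows by taking a linear combination. For a simple one with normalized eigenvector $\phi$, it follows from $Q_n(E)=P_n'(E)|\phi(\text{root})|^2$. Placing this eigenvector on a wing gives a compact state. ∎

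### B. Complete localization for a degenerate cell

Under the hypothesis of Theorem 1(b), $c_k=c_l$ for some $k\ne l$. Then

$$
f_j=i^{(j-2)k}-i^{(j-2)l}
$$

is an eigenvector of $h$ with $f_2=0$ and $f_1\ne0$.

Take a hanging generation $n$. Consider the functions equal to $f_j\phi$ on arm $j$ of $\Gamma_n$, where $\phi$ is any function on $\mathcal A_n$. They vanish on arm 2, the only arm attached to the rest of the network. They form a finite-dimensional invariant space, on which $H$ acts as the arm Hamiltonian with $c_k$ added at the root. This space lies in $\mathcal H_c$.

Now let $\psi\perp\mathcal H_c$, and let $x=x_1$ be a site of arm 1 with rotated images $x_j$. Then $\sum_j\bar f_j\psi(x_j)=0$. As $n\to\infty$ the sites $x_j$ with $j\neq1$ escape to infinity, so $\psi(x)=0$. ∎

This covers the cages at $\lambda=0$, $\Phi=\Phi_0/2$. It also shows that they belong to the whole curve $\Delta=0$ of completely localized systems.

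### C. Disappearance of all localized states

Suppose that $\Delta<0$. Then $F$ is a definite quadratic form. Fix a real $E$. We claim that $\mathbf v_n\ne0$ and $\det N_n\neq0$ for every $n$.

This is true for $n=0$. If it is true for $n$, then $\det K_n=-F(\mathbf v_n)^2\ne0$, and Eq. (3) gives it for $n+1$. Thus $P_n$ and $Q_n$ have no common real root, and by part (a) there is no eigenvalue.

The resultant $R_n$ of the monic polynomials $P_n,Q_n$ is a polynomial in $\epsilon_A,\epsilon_B,\lambda,\eta$. All roots of $P_n$ are real, so $R_n\ne0$ whenever $\Delta<0$.

- At a fixed non-integer flux, $\Delta<0$ at $\lambda=1$. So $R_n$ is a non-zero polynomial in $\lambda$.
- At fixed $0<\lambda^2<2$, $\Delta<0$ at $\eta=0$. So $R_n$ is a non-zero polynomial in $\eta$.

In either case each $R_n$ has finitely many zeros, and outside their union there is no eigenvalue. Together with Section V, this proves Theorem 1(c). ∎

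Two consequences hold without exceptional parameter values. For $\lambda=1$, $\epsilon_A=-3$ and $\epsilon_B=-6$, $H$ is the magnetic Laplacian of the standard Vicsek graph. Its spectrum is pure point at integer flux and purely singular continuous at *every* other flux. At half flux, the caged spectrum becomes purely singular continuous for *every* $0<|\lambda|<\sqrt2$.

### D. Nearest-neighbour hopping

At $\lambda=0$ some compact states survive at every flux. Indeed, at $E=\epsilon_A$ one has $K_0N_0K_0=0$, so $N_1=0$ and $\mathbf v_2=0$. This is the level observed in Ref. [11]. We now prove Theorem 1(d), which shows that the surviving states are nevertheless incomplete.

Let $d_n$ be the degree of $P_n$ after cancelling its common factor with $Q_n$. We show that, for all but countably many $\Phi$,

$$
\liminf_{n\to\infty}d_n/5^n\ge\gamma\tag{6}
$$

with an absolute constant $\gamma>0$. The idea of bounding degrees from below by the arithmetic growth of one orbit is standard in arithmetic dynamics [13].

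*Step 1: an algebraic limit.* Put $\eta=s^2$, replace $E$ by $sE$, normalize the polynomials to be monic, and let $s\to\infty$. Only $x_0x_1x_2x_3-1$ survives in Eq. (2). The limiting polynomials $P_n^*,Q_n^*$ obey Eq. (3) with $\epsilon_A=\epsilon_B=0$ and $K=\operatorname{diag}(P^2,-Q^2)$.

These are the characteristic polynomials obtained by replacing $h$ with a cyclic shift. They have integer coefficients, and their roots have modulus at most 2, since the row sums are at most 2. Let $d_n^*$ be the corresponding reduced degree.

The degree of the common factor of two polynomials is the corank of their Sylvester matrix. This corank takes its minimal value for all but finitely many $\eta$, and it cannot decrease in a limit. Hence $d_n\ge d_n^*$ for all $n$, except for countably many fluxes.

*Step 2: an exactly solvable energy.* We work in the limiting recursion and drop the stars in this step. Put $y=E^4-1$ and $f=y^3-2y^2-2y-1$. Then

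$$
\mathbf v_1=\begin{pmatrix}y\\E^3\end{pmatrix},\qquad N_1=\begin{pmatrix}E^3(y-1)&E^2y\\E^2y&E^5\end{pmatrix},\qquad K_1=\begin{pmatrix}y^2&0\\0&-E^6\end{pmatrix}.
$$

For $T=N_1K_1$ one finds

$$
\operatorname{tr}T=E^3f,\qquad\det T=E^6y^2(y+1),\qquad \mathbf v_2=\begin{pmatrix}E^3yf\\E^2[(y+1)f+y^2]\end{pmatrix}.
$$

The monic polynomial $f^2-y^2(y+1)$ equals $-32$ at $y=3$ and $449$ at $y=4$, and $f>0$ on $[3,4]$. Choose a root $y_0$ in this interval. Then $E_0=(y_0+1)^{1/4}$ is an algebraic integer.

At $E_0$ we have $(\operatorname{tr}T)^2=\det T$, so the Cayley-Hamilton theorem gives $T^3=-(\operatorname{tr}T)^3I$. Therefore $N_2=T^3K_1^{-1}$ is diagonal and invertible. For $N_n=\operatorname{diag}(\alpha_n,\delta_n)$, Eq. (3) becomes

$$
P_{n+1}=\alpha_nP_n^3,\quad Q_{n+1}=-\delta_nQ_n^3,\quad\alpha_{n+1}=\alpha_n^3P_n^4,\quad\delta_{n+1}=\delta_n^3Q_n^4 .
$$

None of these numbers vanishes. With $w_n=P_n/Q_n$ and $z_n=-\alpha_nw_n^2/\delta_n$, we get $w_{n+1}=z_nw_n$ and $z_{n+1}=z_n^5$. Moreover

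$$
z_2=\left(\frac{w_2}{w_1}\right)^2=\left[\frac{(y_0+1)f}{(y_0+1)f+y_0^2}\right]^2\in(0,1).
$$

Consequently

$$
w_n(E_0)=w_2\,z_2^{(5^{n-2}-1)/4}.\tag{7}
$$

*Step 3: the degree.* Write $P_n^*/Q_n^*=p_n/q_n$ in lowest terms, with monic integer polynomials. Let $r$ be the degree of $E_0$ over $\mathbb Q$, and let $L-2$ be the largest modulus of its conjugates.

All conjugates of $p_n(E_0)$ and $q_n(E_0)$ have modulus at most $L^{d_n^*}$. The norm of $p_n(E_0)$ is a non-zero integer, so $|p_n(E_0)|\ge L^{-(r-1)d_n^*}$. Thus $|w_n(E_0)|\ge L^{-rd_n^*}$. Comparison with Eq. (7) proves Eq. (6), with

$$
\gamma=\frac{\log(1/z_2)}{100\,r\log L}.
$$

*Step 4: counting states.* Return to the physical Hamiltonian. Let $\mathcal C_m$ be the span of the eigenvectors of $\Gamma_m$ that vanish at its four corners. The arm $\mathcal A_n$ contains $(5^{n-m}-1)/4$ blocks of generation $m$. Each contributes $\dim\mathcal C_m$ eigenvectors vanishing at the root, so

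$$
d_n\le\frac{3\cdot5^n+1}4-\frac{5^{n-m}-1}4\dim\mathcal C_m .
$$

Letting $n\to\infty$ gives $\dim\mathcal C_m\le(3-4\gamma)5^m$. So $\mathcal C_m$ misses a fraction at least $4\gamma/3$ of the states of $\Gamma_m$.

We finish with Sabot's averaging over the position of the initial cell [7]. On a typical network, the projections $\Pi_m$ onto $\mathcal C_m$ increase to the projection $\Pi$ onto $\mathcal H_c$. The cell $\Gamma_0$ is uniformly distributed in $\Gamma_m$, and every site belongs to a cell. Hence

$$
\mathbb E\sum_{x\in\Gamma_0}\|(1-\Pi_m)\delta_x\|^2\ge5^{-m}\left(|\Gamma_m|-\dim\mathcal C_m\right)\ge4\gamma .
$$

By monotone convergence, $\Pi\ne1$ with positive probability. Changing finitely many letters gives an isomorphic network, so the probability is one by Kolmogorov's zero-one law. By part (a) and Section V, the spectrum on $\mathcal H_c^\perp$ is singular continuous. ∎

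## V. Absence of conducting bands

We adapt the argument of Breimesser and Pearson [14] and Remling [15], by which absolutely continuous spectrum forces distant parts of a chain to be reflectionless. Our effective chain has energy-dependent coefficients, so we give a direct proof.

We use two standard facts. Finite-rank perturbations preserve the absolutely continuous part of an operator. A non-constant analytic map of the upper half-plane $\mathbb C^+$ into itself has finite boundary values almost everywhere, and takes any given boundary value only on a null set.

Each $\Gamma_n$ touches the rest of the network in at most four sites, so the network has at most four ends. After removing finitely many bonds, we may work on a component with one end. It contains a ray of shared sites, each of which separates a finite part from an infinite part.

For a site $u$ on this ray, let $m(u;z)\in\mathbb C^+$ be the inverse of the diagonal element of $(z-H)^{-1}$ at $u$, computed on the infinite part including $u$. The diagonal Green's function at a site of the finite part is a fractional linear function of $m(u;z)$, with real coefficients at real energies. It therefore suffices to show that

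$$
S=\{E:\operatorname{Im}m(u;E+i0)>0\}
$$

is a null set for every $u$. Suppose that it is not.

*Transport along the ray.* Let $v$ be a later site on the ray. Decimating the finite piece between $u$ and $v$ gives, for almost every $E$,

$$
m(u)=M_E(m(v)),\qquad M_E(x)=a-\frac{|b|^2}{x-d},
$$

with real $a,d$. On $S$ we must have $b\ne0$. Then $M_E$ is an isometry of the hyperbolic metric $|dx|/\operatorname{Im}x$ on $\mathbb C^+$.

Fix $\zeta\in\mathbb C^+$ and $\varepsilon>0$. Let $S_\zeta\subset S$ be the set where $m(u;E+i0)$ is within hyperbolic distance $\varepsilon$ of $\zeta$. Replace the finite part behind $u$ by the constant self-energy $\bar\zeta$, and let $\Sigma(v;z)$ be the resulting self-energy at $v$ from that side. At real energies,

$$
\Sigma=d+\frac{|b|^2}{a-\bar\zeta},\qquad\text{so that}\qquad M_E(\overline\Sigma)=\zeta .
$$

Thus $m(v)$ and $\overline{\Sigma(v)}$ are within distance $\varepsilon$ of each other on $S_\zeta$.

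For real $q$, the function $\arg(x-q)$ is 1-Lipschitz in the hyperbolic metric. So the bounded harmonic function

$$
U_v(z)=\arg\big(m(v;z)-q\big)-\arg\big(\overline{\Sigma(v;z)}-q\big)
$$

has boundary values of modulus at most $\varepsilon$ almost everywhere on $S_\zeta$.

*The limit at large crossings.* The ray passes through blocks of every generation $n$, and hence through their central cells. Let $v_n$ be the corner by which it leaves such a cell. Ever larger neighbourhoods of $v_n$ agree with those of a cell carrying four infinite arms. Put

$$
w=\lim_{n\to\infty}\frac{P_n}{Q_n},\qquad g=\frac14\sum_k\frac1{w-c_k}.
$$

Then $m(v_n)\to w$ and $m(v_n)-\Sigma(v_n)\to1/g$. For large $|z|$ these limits follow from the Neumann series, and Vitali's theorem extends them to $\mathbb C^+$.

Pointwise convergence of uniformly bounded harmonic functions implies weak-$*$ convergence of their boundary values. So the bound $\varepsilon$ passes to the limit function

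$$
\arg(w-q)-\arg\big(\overline{w-1/g}-q\big),
$$

which does not depend on $\zeta$ or $\varepsilon$. Countably many sets $S_\zeta$ cover $S$, and $\varepsilon$ is arbitrary. Hence this function vanishes almost everywhere on $S$, for all rational $q$.

These angles determine a point of the closed half-plane, so $1/g=w-\bar w$ almost everywhere on $S$. In particular $w$ is non-real there, and

$$
\sum_{k=0}^3\frac{\bar w-c_k}{w-c_k}=0 .\tag{8}
$$

*The contradiction.* Four unit complex numbers with zero sum form two opposite pairs. Terms $k$ and $l$ of Eq. (8) are opposite exactly when $w$ lies on the circle with diameter $[c_k,c_l]$. Two distinct circles centred on the real axis meet in at most one point of $\mathbb C^+$.

Unless the $c_k$ form two degenerate pairs, $w(E+i0)$ thus takes at most three values on a set of positive measure. This is impossible, since $w(z)\sim z$ is not constant.

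Two degenerate pairs occur only for $\lambda=\eta=0$. In that case $F\equiv0$, so the hopping between the two axial corners of every cell with wings vanishes. The ray crosses such cells, so $b\equiv0$, which is again a contradiction. ∎

In particular, the apparent continuum reported in Ref. [10] is not an absolutely continuous band, however the network is grown.

## VI. Concluding remarks

On a typical diamond-Vicsek network, all eigenstates are built from compact ones, and their energies are the common roots of the polynomials generated by Eq. (3). They are complete when a single diamond has a degenerate level, and in zero field Eq. (5) gives all their weights. They disappear throughout the region $\Delta<0$, and for almost all parameters outside it, leaving purely singular continuous spectrum.

Two questions remain open. For $\lambda=0$ we have proved that singular continuous spectrum is present outside a countable set of fluxes, but we have determined neither that set nor the exact weight of the surviving compact states. Also, our results on eigenvalues do not cover atypical networks, such as the one grown concentrically about a fixed cell. For these we have proved only the absence of absolutely continuous spectrum.
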